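# Sparse polynomial systems with random exponents: the limiting zeros do not depend on the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiffman and Zelditch found the limiting expected zero current of polynomials of degree $N$ in $m$ variables with a fixed number $f$ of random exponents and independent Gaussian coefficients. We determine the asymptotics of the zero current itself, in every codimension and for every $f=o(N^m)$. We assume only a condition on the sizes of the coefficients. They may be deterministic, dependent, or chosen after the exponents are known. The range $f=o(N^m)$ is necessary and sufficient for this conclusion.

## 1. Introduction

### Setting

Fix $1\le k\le m$. Let $\Sigma\subset\mathbb R^m$ be the unit simplex, $\Lambda_N=N\Sigma\cap\mathbb Z^m$, and $d_N=|\Lambda_N|\sim N^m/m!$. Let $1\le f=f_N\le d_N$. The *spectra* $S_1,\dots,S_k$ are independent uniformly random $f$-element subsets of $\Lambda_N$. Using multinomial coefficients, put
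$$P_j(z)=\sum_{\alpha\in S_j}c_{j\alpha}\binom N\alpha^{1/2}z^\alpha,\qquad 1\le j\le k .$$

For a holomorphic map $F$ to $\mathbb C^k$, let $Z(F)$ be the current of integration, with multiplicities, over the components of $F^{-1}(0)$ of codimension exactly $k$. On $(\mathbb C^*)^m$ put
$$Z_N=N^{-k}Z(P_1,\dots,P_k).$$

Write $z=e^\zeta$, $\zeta=\rho/2+i\theta$, and $dd^c=\frac i{2\pi}\partial\bar\partial$. A function on $\mathbb R^m$ is also regarded as a function on $\mathbb C^m$, by evaluating it at twice the real part. Set
$$\varphi(\rho)=\log\Big(1+\sum_i e^{\rho_i}\Big),\qquad \omega=dd^c\varphi,\qquad u(\lambda)=\sum_{i=0}^m\lambda_i\log\lambda_i,$$
where $\lambda_0=1-\sum_{i\ge1}\lambda_i$. Thus $\omega$ is the Fubini–Study form. For finite sets $X,X_j\subset\Sigma$ define
$$L_X(\rho)=\max_{\lambda\in X}\big(\langle\lambda,\rho\rangle-u(\lambda)\big),\qquad T(X_1,\dots,X_k)=\bigwedge_{j=1}^k dd^cL_{X_j}.$$
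The tropical current $T_N=T(S_1/N,\dots,S_k/N)$ depends only on the spectra.

We extend these currents by zero to $\mathbb{CP}^m$. They lie in the space of positive $(k,k)$-currents of mass $\|\Theta\|=\int\Theta\wedge\omega^{m-k}\le1$. This space is compact and metrizable in the weak topology. Let $\operatorname{dist}$ be a metric for it.

### Previous results

The main theorem of Shiffman and Zelditch [SZ] assumes that $f$ is fixed and that the $c_{j\alpha}$ are standard complex Gaussians, independent of each other and of the spectra. It states that
$$\mathbb E Z_N\longrightarrow\big(dd^c\,\mathbb E L_X\big)^k\quad\text{on }(\mathbb C^*)^m,\tag{1}$$
where $X$ consists of $f$ independent uniform points of $\Sigma$. Tran [Tr] proved that this limit has continuous coefficients. These are the strongest results I know for this ensemble. For Gaussian coefficients, Shiffman's general variance bound [Sh] is also available, and he announced a self-averaging property of random fewnomials in a 2004 lecture in Hong Kong.

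Work on other coefficients concerns different settings.

- For full lattice supports, Bayraktar [Bay] treats systems with sufficiently regular coefficient laws. Bayraktar–Bojnik [BB] treat hypersurfaces with general i.i.d. coefficients, and Bayraktar–Çelik [BC] treat unweighted systems with independent signs.
- Khovanskii [Kh] bounds the angular discrepancy uniformly in the coefficients, with a constant exponential in $f^2$. D'Andrea–Galligo–Sombra [DGS] prove equidistribution near the unit torus under a condition involving resultants.
- Babaee [Ba] and Babaee–Dinh [BD] obtain tropical currents as limits of dilations of fixed varieties.
- In one variable, [BNS] and [BBS] treat deterministic or stationary coefficients under hypotheses on their correlations.

### New results

We allow the $c_{j\alpha}$ to be arbitrary random variables, depending in any way on each other and on the spectra. Let $c_*$ be one of the $kf$ coefficients, picked uniformly at random. Call the coefficients **admissible** if
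$$\lim_{s\to0}\limsup_{N\to\infty}\mathbb P(|c_*|\le s)=0,\tag{A1}$$
$$\lim_{B\to\infty}\limsup_{N\to\infty}\mathbb E\big[|c_*|^2\mathbf 1_{|c_*|>B}\big]=0.\tag{A2}$$
Nothing is assumed about their arguments. Gaussian coefficients are admissible. So is $c_{j\alpha}\equiv1$, and so is any rule that assigns signs after seeing the spectra.

**Theorem.** *For every $1\le k\le m$, the following are equivalent:*

*(a) $f_N=o(N^m)$.*

*(b) For all admissible coefficients, $\operatorname{dist}(Z_N,T_N)\to0$ in probability.*

*If $f_N$ is bounded, the convergence in (b) holds whenever $N^{-1}\max_{j,\alpha}\big|\log|c_{j\alpha}|\big|\to0$ in probability.*

**Corollary.**

1. *Let $f$ be fixed and $N^{-1}\max|\log|c_{j\alpha}||\to0$ in probability. Then $Z_N$ converges in law to $T(X_1,\dots,X_k)$, where the $X_j$ are independent copies of $X$. In particular, (1) holds.*
2. *We have $Z_N\to\omega^k$ in probability for all admissible coefficients if and only if $f_N\to\infty$ and $f_N=o(N^m)$.*
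3. *If $f_N=o(N^m)$ and $A\ge1$, then*
$$\sup_{A^{-1}\le|c_{j\alpha}|\le A}\operatorname{dist}(Z_N,T_N)\longrightarrow0\quad\text{in probability.}$$

For example, let $k=m$, $f\to\infty$ and $f=o(N^m)$. For all but a vanishing proportion of spectra, **every** choice of signs $c_{j\alpha}=\pm1$ gives $(1-o(1))N^m$ isolated solutions, counted with multiplicity, and they equidistribute for the Fubini–Study volume.

The theorem gives no rate of convergence. Its sharpness refers to the admissible class: the counterexample at positive density does not have coefficients of modulus one.

### Method

Bernstein's theorem bounds the mass of $Z_N$ from above, so it suffices to prove local lower bounds. For $f\ll N^{m/2}$ we reduce locally to binomial systems, as in the polyhedral method [HS].

For larger $f$ we view the system from a random base point, an idea that goes back to Salem and Zygmund and was applied to zero sets in [Bo, AP]. The main new tool is Lemma 3. It says that a sparse random set of characters behaves like independent phases, simultaneously for all bounded coefficient vectors. Its proof combines Lindeberg's replacement method with Bessel's inequality.

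The counterexample uses coefficients with a spectral gap. The effect of spectral gaps on zeros in one variable is studied in [BNS].

## 2. Preliminaries

The letters $C$ and $\kappa$ denote positive constants, which may change from line to line. Haar measure $d\theta$ on $\mathbb T^m$ has mass one. A *Steinhaus* variable is uniform on the unit circle.

Call a test form *elementary* if it equals $\chi\beta$, where $\chi\ge0$ is smooth with compact support and $\beta$ is the pullback of the volume form under a linear map $\mathbb C^m\to\mathbb C^{m-k}$. For $k=m$ we take $\beta=1$. On $(\mathbb C^*)^m$ we use the coordinates $\zeta$. Inequalities between currents, including those involving $\liminf$, are tested on elementary forms.

We use the following standard facts.

**(F1) Chern–Levine–Nirenberg estimate** [De, Ch. III]. On a ball, let $U_j,V_j$ be plurisubharmonic with $|U_j|,|V_j|\le A$. Let $\Theta$ be the constant $1$ or a closed positive current of mass at most $A$. For each smooth test form $\psi$,
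$$\Big|\Big\langle\Theta\wedge\Big(\bigwedge_j dd^cU_j-\bigwedge_j dd^cV_j\Big),\psi\Big\rangle\Big|\le C_{A,\psi}\max_j\|U_j-V_j\|_\infty .$$

**(F2) Masses.** Normalize mixed volume by $\operatorname{MV}(\Sigma,\dots,\Sigma)=1$. Then
$$\|T(X_1,\dots,X_k)\|=\operatorname{MV}(\operatorname{conv}X_1,\dots,\operatorname{conv}X_k,\Sigma,\dots,\Sigma),\qquad \|Z_N\|\le\|T_N\|\le1 .$$
The equality follows by polarizing the identity $\int(dd^cg)^m=m!\operatorname{vol}(\partial g(\mathbb R^m))$ for convex $g$. The bound on $\|Z_N\|$ is Bernstein's bound on isolated solutions [Be], applied after adding $m-k$ generic affine equations.

**(F3) Comparison.** Let $\Theta,\Theta'$ be positive currents on $\mathbb{CP}^m$, with $\Theta$ carried by $(\mathbb C^*)^m$. If $\Theta'\ge\Theta$ there and $\|\Theta'\|\le\|\Theta\|$, then $\Theta'=\Theta$. Indeed, the difference is positive and has mass zero.

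**(F4) Ullrich's inequality** [U]. There is an absolute constant $C_0$ such that, for independent Steinhaus variables $\gamma_l$,
$$\mathbb E\log\Big|\sum a_l\gamma_l\Big|^2\ge\log\sum|a_l|^2-C_0 .$$

**(F5) Stirling estimates.** Uniformly in $\alpha$, we have $N^{-1}\log\binom N\alpha=-u(\alpha/N)+O(N^{-1}\log N)$. Put
$$\mu=\nabla\varphi(\rho),\qquad H=\nabla^2\varphi(\rho),\qquad Q(x)=\tfrac12\langle Hx,x\rangle,\qquad Q^*(\xi)=\tfrac12\langle H^{-1}\xi,\xi\rangle,$$
$$I_\rho(\lambda)=u(\lambda)-\langle\lambda,\rho\rangle+\varphi(\rho),\qquad q_\alpha(\rho)=N^{m/2}\binom N\alpha e^{\langle\alpha,\rho\rangle-N\varphi(\rho)} .$$
Then $I_\rho\ge0$. For $\rho$ in a compact set, $I_\rho(\mu+\xi)=Q^*(\xi)+O(|\xi|^3)$ and
$$q_\alpha\asymp e^{-NI_\rho(\alpha/N)},\qquad q_\alpha\le Ce^{-\kappa N|\alpha/N-\mu|^2}.$$
The first estimate holds for $\alpha/N$ in a compact subset of the interior of $\Sigma$. The second holds for all $\alpha\in\Lambda_N$.

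If $f\to\infty$, the sets $S_j/N$ become dense in $\Sigma$ in probability. Since $\varphi$ is the Legendre transform of $u$, we get $L_{S_j/N}\to\varphi$ locally uniformly in probability. By (F1)–(F3),
$$f\to\infty\quad\Longrightarrow\quad T_N\to\omega^k\text{ in probability.}\tag{2}$$

We also need the classical semicontinuity of intersections.

**Lemma 1.** *If holomorphic maps $F_n:\Omega\to\mathbb C^k$ converge locally uniformly to $F$, then $\liminf Z(F_n)\ge Z(F)$.*

*Proof.* The points at which $F^{-1}(0)$ has dimension $m-k$ carry all the mass of $Z(F)$. By positivity, it suffices to prove $Z(F_n)\to Z(F)$ near such a point $a$.

For a nonempty open set of linear projections $w\mapsto w''\in\mathbb C^{m-k}$, the point $a$ is an isolated zero of $F$ in its fibre. For such a projection, choose a polydisc $D'\times D''$ about $a$ with $F\ne0$ on $\partial D'\times\overline{D''}$. For large $n$ and $\chi$ supported in this polydisc,
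$$\langle Z(F_n),\chi\,dV(w'')\rangle=\int_{D''}\sum_{w':\,F_n(w',w'')=0}\chi(w',w'')\,dV(w''),$$
with zeros counted with multiplicity. By Rouché's theorem in several variables, the sums are uniformly bounded and converge to those for $F$. Finitely many of the forms $dV(w'')$ span the constant $(m-k,m-k)$-forms. This proves convergence near $a$. ∎

## 3. Tropical limits and bounded $f$

Let $X_1,\dots,X_k\subset\mathbb R^m$ be finite and nonempty, and let $h$ be a real function on their union. Put
$$\ell_\xi(x)=\langle\xi,x\rangle-h(\xi),\qquad L_j=\max_{\xi\in X_j}\ell_\xi .$$
Let $Y$ be the set of $x$ where each of these $k$ maxima is attained at least twice, and one of them at least three times. Call the data *generic* if both of the following hold.

- Any $k$ vectors $\xi_j-\xi_j'$ $(1\le j\le k)$, with $\xi_j\ne\xi'_j$ in $X_j$, are linearly independent.
- The set $Y$ lies in finitely many affine subspaces of dimension $m-k-1$. For $k=m$ this means that $Y$ is empty.

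If the points are independent with densities and $h$ is strictly convex, the data are almost surely generic. The first condition is clear. For the second, a point of $Y$ satisfies one equation $\ell_{\xi_j}=\ell_{\xi'_j}$ for each $j$, and one more equation involving a further point $\xi''$. For $k<m$, the $k+1$ linear parts are almost surely independent. For $k=m$, the first $m$ equations determine $x$ without reference to $\xi''$. The last then confines $\xi''$ to a level set of the strictly convex function $h-\langle\cdot,x\rangle$, which is a null set.

**Lemma 2.** *Suppose the data are generic and $t=t_n\to\infty$. On an open set $\Omega\subset\mathbb C^m$, let*
$$F_{n,j}(w)=\sum_{\xi\in X_j}a_{n,j,\xi}\,e^{t\langle\xi^{(n)},w\rangle}+E_{n,j}(w).$$
*Assume that $\xi^{(n)}\to\xi$ in $\mathbb R^m$, that $t^{-1}\log|a_{n,j,\xi}|^2\to-h(\xi)$, and that $E_{n,j}$ is holomorphic with $|E_{n,j}|^2\le e^{t(L_j-1)}$. Then*
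$$\liminf t^{-k}Z(F_n)\ge T:=\bigwedge_j dd^cL_j .$$

*Proof.* The current $T$ vanishes near any point where some maximum is attained only once. The $L_j$ are Lipschitz, so rescaling and (F1) show that $T$ has mass $O(r^{2m-k})$ on balls of radius $r$. Hence $T$ has no mass on $\{2\operatorname{Re}w\in Y\}$, which lies in finitely many real affine subspaces of dimension $2m-k-1$.

It therefore suffices to work near a point where the $j$-th maximum is attained exactly at two points $\xi_j,\xi_j'$, for every $j$. Put
$$v_j(w)=\langle\xi_j-\xi_j',w\rangle-\tfrac12\big(h(\xi_j)-h(\xi'_j)\big),$$
and complete $v=(v_1,\dots,v_k)$ to affine coordinates $(v,v'')$. Locally $L_j=\ell_{\xi_j'}+\max(2\operatorname{Re}v_j,0)$, so
$$T=(2\pi)^{-k}\int_{\mathbb R^k}[v=is]\,ds .\tag{3}$$

Divide $F_{n,j}$ by its $\xi_j'$ term. On a small fixed neighbourhood the result is
$$1-e^{tv_{n,j}}+O(e^{-\kappa t}),$$
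where the $v_{n,j}$ are affine functions converging to $v_j$. Use $(v_n,v'')$ as coordinates. For each fixed $v''$, apply Rouché's theorem on the polydiscs of radius $1/t$ centred at the points $v_n\in(2\pi i/t)\mathbb Z^k$ in the neighbourhood. Each contains exactly one zero. This zero is simple and lies within $O(e^{-\kappa t})$ of the centre.

These zeros form disjoint holomorphic graphs over $v''$. By Cauchy's estimates their slopes are $O(e^{-\kappa t})$ on a smaller neighbourhood. Their contribution to $t^{-k}Z(F_n)$ is, up to $o(1)$, a Riemann sum for (3). ∎

**Proof of the Theorem for bounded $f$.** Here admissibility implies that $N^{-1}\max|\log|c_{j\alpha}||\to0$ in probability, so we assume only this. Passing to subsequences, let $f$ be constant.

The sets $S_j/N$ converge jointly in law to independent copies $X_j$ of $X$. By Skorokhod's theorem we may assume that both convergences hold almost surely. Here and below, the remaining variables are drawn from their conditional laws when this theorem is applied.

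Lemma 2, with $t=N$, $h=u$ and $E_{n,j}=0$, gives $\liminf Z_N\ge T:=T(X_1,\dots,X_k)$ on $(\mathbb C^*)^m$. By (F1), $T_N\to T$ there. By (F2) and continuity of mixed volume, $\|Z_N\|\le\|T_N\|\to\|T\|$. By (F3), both $Z_N$ and $T_N$ converge to $T$ on $\mathbb{CP}^m$. ∎

## 4. Sparse random characters behave like independent phases

Write $\mathrm e(x)=\exp(i\operatorname{Re}x)$ for $x\in\mathbb C$. This function is $1$-Lipschitz.

**Lemma 3.** *Let $W\subset\mathbb Z^m$ have $M$ elements. Let $A_1,\dots,A_k$ be independent uniformly random subsets of $W$ of prescribed sizes, with total size $n\ge1$. Let $g:\mathbb T^m\to[0,1]$ be measurable, and let $\gamma_{j\alpha}$ be independent Steinhaus variables. For complex numbers $a=(a_{j\alpha})_{j\le k,\,\alpha\in A_j}$ put*
$$\Delta(a)=\int g(\theta)\Big[\mathrm e\Big(\sum a_{j\alpha}e^{i\langle\alpha,\theta\rangle}\Big)-\mathbb E_\gamma\,\mathrm e\Big(\sum a_{j\alpha}\gamma_{j\alpha}\Big)\Big]d\theta .$$
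*For fixed $k$ and $B,\varepsilon>0$,*
$$\mathbb P\Big(\sup_{|a_{j\alpha}|\le B/\sqrt n}|\Delta(a)|>3\varepsilon\Big)\longrightarrow0\quad\text{as }n/M\to0,$$
*uniformly in the other data.*

*Proof.* Draw the elements $\alpha_1,\dots,\alpha_n$ one at a time: first those of $A_1$, then those of $A_2$, and so on. We may assume $n\le M/2$. Given the past, each value of $\alpha_l$ then has probability at most $2/M$. Each frequency occurs at most $k$ times, so for all complex numbers $b_l$,
$$\Big\|\sum b_le^{i\langle\alpha_l,\theta\rangle}\Big\|_2+\Big\|\sum b_l\gamma_l\Big\|_2\le(\sqrt k+1)\Big(\sum|b_l|^2\Big)^{1/2}.\tag{4}$$

First fix deterministic $a_1,\dots,a_n$ with $|a_l|\le B/\sqrt n$, and attach $a_l$ to $\alpha_l$. For a function $V(\theta,\gamma)$ write $J(V)=\int g\,\mathbb E_\gamma\mathrm e(V)\,d\theta$. Starting from $V_0=\sum a_l\gamma_l$, we define $V_1,\dots,V_n$. At step $l$ we either replace $\gamma_l$ by $e^{i\langle\alpha_l,\theta\rangle}$ or do nothing.

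Write $V_{l-1}=V'+a_l\gamma_l$, where $V'$ does not involve $\gamma_l$. Define on $\mathbb T^m\times\mathbb T$ the function
$$\Phi(\theta,s)=g(\theta)\,\mathbb E_\gamma\,\mathrm e(V'+a_le^{is}).$$
It is determined by $\alpha_1,\dots,\alpha_{l-1}$, and $|\partial_s\Phi|\le|a_l|$. Expanding in $s$, we see that replacing $\gamma_l$ by $e^{i\langle\alpha,\theta\rangle}$ would change $J$ by
$$D(\alpha)=\int\Phi(\theta,\langle\alpha,\theta\rangle)\,d\theta-\widehat\Phi(0,0)=\sum_{p\ne0}\widehat\Phi(-p\alpha,p).$$
The map $(\alpha,p)\mapsto(-p\alpha,p)$ is injective for $p\ne0$. The Cauchy–Schwarz and Bessel inequalities therefore give
$$\sum_{\alpha\in\mathbb Z^m}|D(\alpha)|^2\le\frac{\pi^2}3\sum_{\alpha}\sum_{p\ne0}p^2|\widehat\Phi(-p\alpha,p)|^2\le\frac{\pi^2}3\|\partial_s\Phi\|_2^2\le\frac{4B^2}n .$$

Call step $l$ *bad* if $|D(\alpha_l)|>\varepsilon/n$. At most $4B^2n/\varepsilon^2$ values of $\alpha_l$ make it bad. Its conditional probability of being bad is thus at most
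$$q=\frac{8B^2n}{\varepsilon^2M},$$
and we may assume $q<1$. Make the replacement exactly when the step is not bad. Then $|J(V_n)-J(V_0)|\le\varepsilon$.

Choose $\eta\in(0,1)$ with $(\sqrt k+1)B\sqrt\eta\le\varepsilon$. If at most $\eta n$ steps are bad, (4) shows that $V_n$ is within $\varepsilon$ of $\sum a_le^{i\langle\alpha_l,\theta\rangle}$ in $L^2$. In that case $|\Delta(a)|\le2\varepsilon$. A union bound over sets of bad steps gives
$$\mathbb P(|\Delta(a)|>2\varepsilon)\le2^nq^{\eta n}.$$

The polydisc $\{|a_l|\le B/\sqrt n\}$ has a net of coordinatewise mesh $\varepsilon/((\sqrt k+1)\sqrt n)$ with at most $C^n$ points, where $C=C(k,B,\varepsilon)$. By (4), moving to the net changes $\Delta$ by at most $\varepsilon$. The probability in the lemma is therefore at most $(2Cq^\eta)^n$. This tends to zero as $q\to0$, uniformly in $n\ge1$. ∎

The next lemma turns such a comparison into a lower bound for zeros. From now on $\Omega=\{w\in\mathbb C^m:|w|<2\}$. Let $\mathcal L$ be the countable set of linear functionals on $\mathcal O(\Omega)^k$ that are finite $\mathbb Q(i)$-combinations of Taylor coefficients at $0$.

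**Lemma 4.** *Fix $t\ge1$, $0<\delta\le1$, and a plurisubharmonic function $Q$ on $\Omega$ with $|Q|\le A$. Let $G_{n,j}=\sum_l\gamma_{jl}\,g_{n,j,l}$ be finite sums, with independent Steinhaus variables $\gamma_{jl}$ and deterministic holomorphic functions $g_{n,j,l}$. Assume*
$$\big|t^{-1}\log\mathbb E|G_{n,j}|^2-Q\big|\le\delta\quad\text{on }\Omega,\qquad 1\le j\le k.$$
*Let $F_n:\Omega\to\mathbb C^k$ be random holomorphic maps with $\sup_{n,w}\mathbb E|F_n(w)|^2<\infty$ and*
$$\mathbb E\,\mathrm e(\ell(F_n))-\mathbb E\,\mathrm e(\ell(G_n))\to0\qquad\text{for all }\ell\in\mathcal L.$$
*Then, for every elementary form $\psi$,*
$$\liminf_n t^{-k}\,\mathbb E\langle Z(F_n),\psi\rangle\ge\langle(dd^cQ)^k,\psi\rangle-C_{A,\psi}(\delta+1/t).$$

*Proof.* The second moment bounds, the sub-mean inequality and Montel's theorem make both sequences tight in $\mathcal O(\Omega)^k$. Take a subsequence that realizes the lower limit and along which both converge in law. The Taylor coefficients of the two limits have the same joint characteristic functions. So the two limits have the same law, that of a random map $G$ with independent components.

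Put $U_j(w)=\mathbb E\log|G_j(w)|^2$. Jensen's inequality and Fatou's lemma give $U_j\le t(Q+\delta)$. For fixed $w$ and $b$, the variables $\max(\log|G_{n,j}(w)|^2,-b)$ are uniformly integrable. Apply (F4), let $n\to\infty$, and then let $b\to\infty$. This gives $U_j\ge t(Q-\delta)-C_0$. Thus $U_j$ is a bounded plurisubharmonic function with
$$|U_j/t-Q|\le\delta+C_0/t .$$
Moreover, $\mathbb E\big|\log|G_j(w)|\big|$ is bounded on $\Omega$. In particular, $G_j(w)\ne0$ almost surely for each $w$.

By independence, $G_j$ almost surely does not vanish identically on any of the countably many components of $\{G_1=\dots=G_{j-1}=0\}$. The Poincaré–Lelong formula then gives
$$Z(G_1,\dots,G_j)=dd^c\big(\log|G_j|^2\,Z(G_1,\dots,G_{j-1})\big).$$
Independence, Fubini's theorem and induction on $j$ yield
$$\mathbb E Z(G)=dd^cU_1\wedge\dots\wedge dd^cU_k.\tag{5}$$
By Lemma 1, the function $F\mapsto\langle Z(F),\psi\rangle$ is nonnegative and lower semicontinuous. Hence $\liminf\mathbb E\langle Z(F_n),\psi\rangle\ge\mathbb E\langle Z(G),\psi\rangle$. Now apply (5) and (F1). ∎

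## 5. Proof of (a) ⇒ (b)

By Section 3 and passage to subsequences, we may assume that $f\to\infty$, that $f=o(N^m)$, and that $\tau=f/N^{m/2}$ satisfies one of the two conditions below. In each case we choose a scale $r\to0$ depending on a parameter $R\ge1$.

- **Case I:** $\tau\to0$. Put $r=Rf^{-1/m}$.
- **Case II:** $\tau\ge\tau_0>0$. Put $r=RN^{-1/2}$.

In both cases put $t=Nr^2$ and $\nu=fr^m$. By (2), we must show that $Z_N\to\omega^k$ in probability.

### 5.1 Localization

Let $\rho$ be uniform in a fixed cube $\Gamma\subset\mathbb R^m$, independent of the spectra and coefficients. With the notation of (F5), put $\xi_\alpha=(\alpha/N-\mu)/r$ and
$$F_j^\theta(w)=\nu^{-1/2}\sum_{\alpha\in S_j}c_{j\alpha}\,q_\alpha(\rho)^{1/2}\,e^{i\langle\alpha,\theta\rangle}e^{t\langle\xi_\alpha,w\rangle}.\tag{6}$$
This is $P_j(e^{\rho/2+i\theta+rw})$ multiplied by a nowhere vanishing holomorphic function of $w$. By (F5),
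$$q_\alpha(\rho)\le Ce^{-\kappa t|\xi_\alpha|^2}.\tag{7}$$

Given the spectra and coefficients, each $\xi_\alpha$ has density at most $Cr^m$. So for every nonnegative measurable $\Psi$,
$$\mathbb E\sum_j\sum_{\alpha\in S_j}\Psi(\xi_\alpha,c_{j\alpha})\le C\nu\,\mathbb E\int_{\mathbb R^m}\Psi(\xi,c_*)\,d\xi,\tag{8}$$
with $C$ independent of $N$ and $R$.

Fix an elementary form $\psi=\chi\beta$ supported in the unit ball, with $\int\chi\,dV=1$. Fix also a continuous probability density $g$ on $\mathbb T^m$. Put
$$Y_N(\rho,\theta)=t^{-k}\langle Z(F^\theta),\psi\rangle,\qquad \overline Y_N=\int Y_N(\rho,\theta)g(\theta)\,d\theta,\qquad y(\rho)=\langle(dd^cQ)^k,\psi\rangle .$$
We shall prove
$$\lim_{R\to\infty}\limsup_{N\to\infty}\mathbb E\big(y(\rho)-\overline Y_N\big)_+=0.\tag{9}$$

Let us first see why this suffices. The function $y$ is the density of $\omega^k\wedge\beta$ in the coordinates $\zeta$. A change of variables gives
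$$Y_N(\rho,\theta)=r^{-2m}\int\chi\Big(\frac{\zeta-\rho/2-i\theta}r\Big)\,d(Z_N\wedge\beta)(\zeta).$$
So $Y_N$ is a mollification, at scale $r\to0$, of the measure $Z_N\wedge\beta$. These measures have uniformly bounded mass on compact sets. Therefore (9) implies
$$\mathbb E\Big(\int g_0(\rho)g(\theta)\,(\omega^k-Z_N)\wedge\beta\Big)_+\longrightarrow0$$
for every continuous $g_0\ge0$ supported in $\Gamma$.

Let $\Theta$ be any subsequential limit in law of $Z_N$. Let $\Gamma$ exhaust $\mathbb R^m$, and let $g_0,g,\beta$ run through countable dense families. We obtain $\Theta\ge\omega^k$ on $(\mathbb C^*)^m$ almost surely. Since $\|\Theta\|\le1$, (F3) gives $\Theta=\omega^k$, as required.

### 5.2 Proof of (9) in Case I

Fix $R$. Here $t\to\infty$ and $\nu=R^m$.

A fixed box of volume $v$ in $\xi$-space contains $(1+o(1))v(Nr)^m$ of the points $\xi_\alpha$, $\alpha\in\Lambda_N$. Computing factorial moments shows that the sets $\{\xi_\alpha:\alpha\in S_j\}$ converge in law, jointly with $\rho$, to Poisson processes $\Xi_j$ of intensity $m!R^m$. These are independent of each other and of $\rho$.

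Put $M_N=\sum_{j,\alpha}|c_{j\alpha}|e^{-|\xi_\alpha|^2}$. By (8), (A1) and (A2), we have in probability
$$M_N/t\to0,\qquad t^{-1}\max_{j,\ \alpha\in S_j,\ |\xi_\alpha|\le B}\big|\log|c_{j\alpha}|\big|\to0\quad\text{for each }B\in\mathbb N .$$
By Skorokhod's theorem, assume that all these convergences hold almost surely. The base point now converges to $\rho$ instead of being equal to it. This is harmless because (F5) is uniform on $\Gamma$. Fix a typical outcome and put
$$L_j(x)=\max_{\xi\in\Xi_j}\big(\langle\xi,x\rangle-Q^*(\xi)\big).$$

For a large integer $B$, the maxima for $|x|\le4$ are attained in $X_j=\Xi_j\cap\{|\xi|<B\}$. Almost surely these sets are generic for $h=Q^*$, and no point of $\Xi_j$ has norm $B$. By (F5), the terms of (6) with $|\xi_\alpha|<B$ have the form required in Lemma 2.

By (7), for large $B$ and then large $N$, the sum of the other terms is at most $CM_Ne^{-\kappa tB^2}$ in modulus on $\Omega$. Here $\kappa>0$ does not depend on $B$. Taking $B$ large enough, this satisfies the error bound of Lemma 2.

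The lemma therefore applies along any sequence of angles $\theta_N$, and so
$$\liminf_N\overline Y_N\ge\liminf_N\inf_\theta Y_N(\rho,\theta)\ge\Big\langle\bigwedge_jdd^cL_j,\psi\Big\rangle .$$
Finally,
$$Q(x)-L_j(x)=\min_{\xi\in\Xi_j}Q^*(\xi-Hx).$$
As $R\to\infty$ the intensity tends to infinity, so this tends to zero uniformly on $|x|\le4$ in probability. The variables $(y-\overline Y_N)_+$ are uniformly bounded. Fatou's lemma and (F1) now give (9).

### 5.3 Proof of (9) in Case II

Here $t=R^2$ and $\nu=R^m\tau$. Let $G_j$ be obtained from (6) by replacing $e^{i\langle\alpha,\theta\rangle}$ with independent Steinhaus variables $\gamma_{j\alpha}$. With $x=2\operatorname{Re}w$, put
$$K_j(x)=\mathbb E_\gamma|G_j(w)|^2=\int|F^\theta_j(w)|^2d\theta=\nu^{-1}\sum_{\alpha\in S_j}|c_{j\alpha}|^2q_\alpha(\rho)e^{t\langle\xi_\alpha,x\rangle}.$$

**Step 1: the variance.** For $0<\delta\le1$, let $\mathcal E_N$ be the event that $|t^{-1}\log K_j-Q|\le\delta$ on $|x|\le4$ for all $j$. We claim that
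$$\lim_{R\to\infty}\limsup_{N\to\infty}\mathbb P(\mathcal E_N^c)=0.\tag{10}$$

Put $D_j(\rho)=\tau^{-1}\sum_{\alpha\in S_j}|c_{j\alpha}|^2q_\alpha(\rho)$, which does not depend on $R$. We first show that
$$\lim_{b\to\infty}\limsup_N\mathbb P(|\log D_j(\rho)|>b)=0.\tag{11}$$
By (7) and (8) with $R=1$, we have $\mathbb ED_j\le C$ for large $N$. This controls the upper tail.

For the lower tail, take any $R$ and count the $\alpha\in S_j$ with $|\xi_\alpha|\le1$. Given $\rho$, this count is hypergeometric. For large $N$ its mean is at least $\kappa\nu$, and its variance is at most its mean. So it is at least $\kappa\nu/2$, except with probability $C/(R^m\tau_0)$.

By (8) and Markov's inequality, at most $\kappa\nu/4$ of these exponents have $|c_{j\alpha}|\le s$, except with probability $C\,\mathbb P(|c_*|\le s)$. Outside these two exceptional events, (F5) gives $D_j\ge\kappa_Rs^2$ with $\kappa_R>0$. Taking $R$ large and $s$ small proves (11).

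Directly from the definitions,
$$K_j(x)=R^{-m}D_j(\rho+rx)\exp\big(N[\varphi(\rho+rx)-\varphi(\rho)-r\langle\mu,x\rangle]\big).$$
Thus, for fixed $x$,
$$t^{-1}\log K_j(x)=Q(x)+O(r)+R^{-2}\big(\log D_j(\rho+rx)-m\log R\big).$$
The laws of $\rho+rx$ and $\rho$ differ by $O(r)$ in total variation, and $\rho$ is independent of the function $D_j$. So (11) shows that $t^{-1}\log K_j(x)-Q(x)\to0$ in probability when $N\to\infty$ and then $R\to\infty$.

The function $\log K_j$ is convex. A convex function that is sufficiently close to $Q$ on a sufficiently fine finite net of $\{|x|\le5\}$ is within $\delta$ of $Q$ on $\{|x|\le4\}$. The net and the tolerance can be chosen uniformly for $\rho\in\Gamma$. This proves (10).

**Step 2: the phases.** Fix $R$ and $\ell\in\mathcal L$. We claim that
$$\Delta_N(\ell):=\int\mathrm e(\ell(F^\theta))g(\theta)\,d\theta-\mathbb E_\gamma\,\mathrm e(\ell(G))\longrightarrow0\quad\text{in probability.}\tag{12}$$
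We have $\ell(F^\theta)=\sum a_{j\alpha}e^{i\langle\alpha,\theta\rangle}$ and $\ell(G)=\sum a_{j\alpha}\gamma_{j\alpha}$, with the same numbers $a_{j\alpha}$. The Taylor coefficients of $e^{t\langle\xi,w\rangle}$ are polynomials in $\xi$, so (7) gives
$$|a_{j\alpha}|\le C\nu^{-1/2}|c_{j\alpha}|e^{-\kappa|\xi_\alpha|^2}.$$

Replace $a_{j\alpha}$ by zero whenever $|c_{j\alpha}|>B$ or $|\xi_\alpha|>B$. By (4) and (8), the resulting change in $\Delta_N(\ell)$ has mean square at most
$$C\,\mathbb E\Big[|c_*|^2\big(\mathbf 1_{|c_*|>B}+e^{-\kappa B^2}\big)\Big].$$
By (A2), its upper limit in $N$ tends to zero as $B\to\infty$. It therefore suffices to prove (12) for the truncated coefficients, with $B$ fixed.

Let $W=\{\alpha\in\Lambda_N:|\xi_\alpha|\le B\}$ and $n=\sum_j|S_j\cap W|$. Then $|W|\asymp N^{m/2}$ and $\mathbb En\le C_B\nu$. So $n\le B'\nu$, except with probability $C_B/B'$. If $n=0$ there is nothing to prove. If $1\le n\le B'\nu$, then
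$$|a_{j\alpha}|\le \frac{CB\sqrt{B'}}{\sqrt n},\qquad \frac n{|W|}=O\Big(\frac f{N^m}\Big)\to0 .$$
Given $\rho$ and their sizes, the sets $S_j\cap W$ are independent uniform subsets of $W$. Apply Lemma 3 with the weight $g/\|g\|_\infty$. That lemma controls the supremum over coefficients, so it does not matter how the $a_{j\alpha}$ depend on the spectra. Letting $B'\to\infty$ proves (12).

**Step 3: conclusion.** Fix $R$ and $\delta$. Realize all degrees on one probability space, with the same $\rho$. Take a subsequence realizing the upper limit in (9). By (12), along a further subsequence we have $\Delta_N(\ell)\to0$ almost surely for all $\ell\in\mathcal L$.

Fix such an outcome. Apply Lemma 4 along those $N$ for which $\mathcal E_N$ holds, regarding $F^\theta$ as a random map with $\theta$ distributed as $g\,d\theta$. Its components have second moments at most $\|g\|_\infty K_j$, which are bounded on $\mathcal E_N$. We obtain
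$$\limsup_N\mathbf 1_{\mathcal E_N}(y-\overline Y_N)_+\le C(\delta+R^{-2}),$$
where $C$ depends only on $\Gamma$ and $\psi$. By Fatou's lemma for bounded variables,
$$\limsup_N\mathbb E(y-\overline Y_N)_+\le C\Big(\delta+R^{-2}+\limsup_N\mathbb P(\mathcal E_N^c)\Big).$$
Let $R\to\infty$ and use (10), then let $\delta\to0$. This proves (9), and completes the proof that (a) implies (b). ∎

## 6. Proof of (b) ⇒ (a)

Suppose that $f_N/d_N\ge2p>0$ along a subsequence. We work along it, and take all coefficients equal to $1$ for the other degrees. We shall construct admissible coefficients for which $P_1$ is exponentially small on an open set.

Put $\eta=\pi p/2$. Let $V\subset\ell^2(\mathbb Z)$ consist of the sequences whose Fourier series vanish on $(-\eta,\eta)$. For $A\subset\mathbb Z$, let $\Pi_A$ be the orthogonal projection onto $V\cap\ell^2(A)$.

**Lemma 5.** *If $A$ contains each integer independently with probability $p$, then almost surely $\Pi_A(j,j)>0$ for every $j\in A$.*

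*Proof.* We use von Neumann's dimension count. For uniformly bounded, shift-equivariant random operators on $\ell^2(\mathbb Z)$, put $\operatorname{tr}M=\mathbb EM(0,0)$. Stationarity gives $\operatorname{tr}(MM')=\operatorname{tr}(M'M)$.

Let $M$ be multiplication by $\mathbf 1_A$ followed by projection onto $V^\perp$. Then $\operatorname{tr}(I-M^*M)^n=\operatorname{tr}(I-MM^*)^n$ for all $n$. Letting $n\to\infty$, we find that the projections onto $\ker M$ and $\ker M^*$ have equal traces. Now
$$\ker M=\ell^2(A^c)\oplus\big(V\cap\ell^2(A)\big),\qquad\ker M^*\supset V .$$
Hence $1-p+\operatorname{tr}\Pi_A\ge1-\eta/\pi$, that is, $\operatorname{tr}\Pi_A\ge p/2$. By ergodicity, $V\cap\ell^2(A)\ne0$ almost surely.

By the Paley–Wiener theorem, $V$ consists exactly of the sequences $((-1)^lg(l))_l$, where $g$ is entire of exponential type at most $\pi-\eta$ and square integrable on $\mathbb R$. So some such $g\not\equiv0$ vanishes on $\mathbb Z\setminus A$.

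Given $j\in A$, divide $g(x)$ by $(x-j)^d$, where $d$ is its order of vanishing at $j$. The quotient lies in the same class and vanishes on $\mathbb Z\setminus A$, but not at $j$. Thus $\Pi_A(j,j)>0$. ∎

**Lemma 6.** *Let $\sigma_n(z)=\sum_{l=0}^n\binom nl^{1/2}z^l$. There are $C,\kappa>0$, depending only on $\eta$, such that*
$$|\sigma_n(z)|^2\le Ce^{-\kappa n}(1+|z|^2)^n$$
*for all $n\ge0$, whenever $\frac12\le|z|\le2$ and $\eta/2\le|\arg z|\le\pi$.*

*Proof.* We may assume that $n$ is large. Write $z=e^{\rho/2+i\theta}$ and
$$b_l=\binom nl^{1/2}e^{l\rho/2}(1+e^\rho)^{-n/2},$$
with $b_l=0$ outside $[0,n]$. The $b_l^2$ are binomial probabilities with parameter in $[0.2,0.8]$. So $b_l\le e^{-\kappa n}$ for $l/n\notin[0.15,0.85]$.

The Gamma function extends $b$ holomorphically to the strip $0<\operatorname{Re}l<n$. For $0.05\le\operatorname{Re}s\le0.95$ and $|\operatorname{Im}s|\le0.05$, Stirling's formula gives
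$$|b(ns)|\le Ce^{-n\operatorname{Re}I_\rho(s)/2}\le Ce^{Cn(\operatorname{Im}s)^2}.$$
Here $I_\rho$ is the analytic continuation of the function in (F5) for $m=1$. The second inequality holds because $I_\rho$ is real and nonnegative on $(0,1)$.

Let $\varepsilon>0$ be small, let $q=\lceil\varepsilon^2n\rceil$, and write $\nabla b_l=b_l-b_{l-1}$. If $[l-q,l]\subset[0.1n,0.9n]$, Cauchy's estimate for $b^{(q)}$ on discs of radius $\varepsilon n$ gives
$$|\nabla^qb_l|\le C\,q!\,(\varepsilon n)^{-q}e^{C\varepsilon^2n}\le(C'\varepsilon)^q,$$
with $C'$ independent of $\varepsilon$. Otherwise $[l-q,l]$ misses $[0.15n,0.85n]$. Then $|\nabla^qb_l|\le2^qe^{-\kappa n}\le(C'\varepsilon)^q$, provided $\varepsilon$ is small.

Choose $\varepsilon$ so that also $C'\varepsilon\le\frac12|1-e^{i\eta/2}|$. The identity
$$(1-e^{i\theta})^q\sum_l b_le^{il\theta}=\sum_l(\nabla^qb_l)e^{il\theta}$$
now gives $|\sum b_le^{il\theta}|\le2n\,2^{-q}$, which proves the lemma. ∎

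**The coefficients.** Let $\mathcal B\subset\mathbb Z^m$ contain each point independently with probability $p_N=f/d_N-d_N^{-1/3}$. For large $N$ we have $p_N\ge p$. Generate $S_1$ from $\mathcal B\cap\Lambda_N$ by adding or deleting uniformly chosen points until the size is $f$. Then $S_1$ is uniform. By Chebyshev's inequality, with probability tending to one,
$$\mathcal B\cap\Lambda_N\subset S_1,\qquad|S_1\setminus\mathcal B|\le2d_N^{2/3}=o(f).\tag{13}$$

For $\alpha'\in\mathbb Z^{m-1}$ let $A(\alpha')=\{l:(l,\alpha')\in\mathcal B\}$. Given $\mathcal B$ and the spectra, let $(c_{1,(l,\alpha')})_{l\in\mathbb Z}$ be a centred complex Gaussian sequence with covariance $\Pi_{A(\alpha')}$, independently for different $\alpha'$. These variables vanish off $\mathcal B$. We use those indexed by $S_1$ as the coefficients of $P_1$. For $j\ge2$, let the $c_{j\alpha}$ be standard complex Gaussians, independent of each other and of everything else.

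All conditional variances are at most one, which gives (A2). Next, $\Pi_A(l,l)$ increases with $A$, and $p_N\ge p$. So, given $\alpha\in\mathcal B$, the conditional variance of $c_{1\alpha}$ stochastically dominates a fixed random variable, which is almost surely positive by Lemma 5. Together with (13), this gives (A1).

**Smallness on an open set.** Let
$$\widetilde P=\sum_{\alpha\in\Lambda_N}c_{1\alpha}\binom N\alpha^{1/2}z^\alpha .$$
This equals $P_1$ on the event (13). Write $z=(z_1,z')$ and $n=N-|\alpha'|$. Each $\Pi_A$ is dominated by the projection onto $V$, so
$$\mathbb E|\widetilde P(z)|^2\le\sum_{|\alpha'|\le N}\frac{N!}{n!\,\alpha'!}\,|(z')^{\alpha'}|^2\int_{\eta\le|s|\le\pi}|\sigma_n(z_1e^{is})|^2\frac{ds}{2\pi}.$$
On the open set $O=\{\frac12<|z_1|<2,\ |\arg z_1|<\eta/2,\ |z'|<1\}$, Lemma 6 and the multinomial theorem give
$$\mathbb E|\widetilde P|^2\le C\big(e^{-\kappa}(1+|z_1|^2)+|z'|^2\big)^N\le Ce^{N(\varphi-3\kappa_1)}$$
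for some $\kappa_1>0$.

Put $v_N=N^{-1}\log|P_1|^2-\varphi$. By the inequalities of Markov and Jensen, with probability tending to one,
$$\int_Ov_N\,\omega^m\le-\kappa_1\int_O\omega^m .\tag{14}$$
On the other hand, orthogonality of the monomials gives $\int e^{Nv_N}\omega^m=d_N^{-1}\sum_{\alpha\in S_1}|c_{1\alpha}|^2$. By (A1), this exceeds $1/N$ with probability tending to one. In that case $v_N$ is an $\omega$-plurisubharmonic function on $\mathbb{CP}^m$, and
$$\sup v_N\ge-N^{-1}\log N.\tag{15}$$

**The contradiction.** Suppose (b) holds. By (2), $Z_N\to\omega^k$ in probability. Since masses are bounded, the same is true of the conditional expectation of $Z_N$ given $P_1$ and the spectra. By the argument for (5), this conditional expectation equals, on $(\mathbb C^*)^m$,
$$(\omega+dd^cv_N)\wedge\bigwedge_{j\ge2}dd^cU_j,\qquad U_j=N^{-1}\log\sum_{\alpha\in S_j}\binom N\alpha e^{\langle\alpha,\rho\rangle}.$$
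By (F5), $U_j=L_{S_j/N}+o(1)$, and this tends to $\varphi$ locally uniformly in probability. Apply (F1) and wedge with $\omega^{m-k}$. We obtain
$$(\omega+dd^cv_N)\wedge\omega^{m-1}\longrightarrow\omega^m\tag{16}$$
in probability on $(\mathbb C^*)^m$. Both sides are probability measures on $\mathbb{CP}^m$, and $(\mathbb C^*)^m$ has full $\omega^m$-measure. So (16) holds on $\mathbb{CP}^m$.

Choose a subsequence and an outcome for which (14)–(16) all hold. The $\omega$-plurisubharmonic functions with supremum zero form a compact subset of $L^1(\mathbb{CP}^m)$. So $v_N-\sup v_N$ has a limit point $v$ with $\sup v=0$. By (16), $v$ is harmonic on $\mathbb{CP}^m$, and hence $v=0$. But (14) and (15) give $\int_Ov\,\omega^m<0$. This contradiction completes the proof of the Theorem. ∎

## 7. Proof of the Corollary

1. Convergence in law was proved in Section 3. Masses are bounded, so the expectations converge too. Independence and Fubini's theorem give $\mathbb E\,T(X_1,\dots,X_k)=(dd^c\mathbb EL_X)^k$.

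2. When $f\to\infty$, this follows from the Theorem and (2). Otherwise $f$ is constant along a subsequence. Almost surely $X_1$ lies in a strictly smaller homothetic copy of $\Sigma$, so $\|T(X_1,\dots,X_k)\|<1$ by (F2). By part 1, $Z_N$ does not converge to $\omega^k$.

3. For each $N$ and each of the finitely many tuples of spectra, choose coefficients that come within $1/N$ of the supremum. These coefficients are admissible, so the Theorem applies. ∎
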